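# Fence Complexes via Rank Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Enugandla and Hlavinka attach to each positroid variety a union of faces of a Gelfand–Tsetlin polytope, its fence complex. They prove that these complexes are the closed cells of a regular CW complex, compute Hilbert polynomials, and describe toric degenerations. We give a short proof of all four of their main theorems. Longest increasing sequences in a fence diagram compute the rank function of a positroid, and submodularity of rank shows that every fence complex is a cone. The topology and the degeneration then follow by induction on dimension.

## 1. Introduction

The polytope of a projective toric variety records its orbits, the topology of its nonnegative part, and its Hilbert polynomial. Chang, Enugandla and Hlavinka [CEH] found a similar model for the positroid stratification of $\mathrm{Gr}(k,n)$. Let $P$ be the order polytope of $[k]\times[n-k]$, and let $Q$ be the poset indexing the positroid varieties $\Pi_q$. To each $q\in Q$ they assign a union $\mathcal F_q$ of faces of $P$, the *fence complex*, and they prove the following theorems. The definitions are recalled in Section 2.

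**Theorem A.** *Every $\mathcal F_q$ is a closed ball of dimension $\dim\Pi_q$, with boundary $\bigcup_{q'<q}\mathcal F_{q'}$. These balls make $P$ a regular CW complex with face poset $Q$. It is isomorphic to $\mathrm{Gr}(k,n)_{\ge0}$ with its positroid cells.*

**Theorem B.** *The Hilbert polynomial $\mathrm{Hilb}_q$ of $\Pi_q$ is the Ehrhart polynomial of $\mathcal F_q$.*

**Theorem C.** *For $m\ge1$, the interior of the ball $m\mathcal F_q$ contains exactly $(-1)^{\dim\Pi_q}\,\mathrm{Hilb}_q(-m)$ lattice points.*

**Theorem D.** *In the Sturmfels–Gonciulea–Lakshmibai degeneration of $\mathrm{Gr}(k,n)$, the closure of $\Pi_q\times\mathbb C^*$ is a flat family, equivariant for the diagonal torus $T\subset GL_n$. Its special fiber is the reduced union $X(\mathcal F_q)$ of the toric varieties of the faces in $\mathcal F_q$.*

This paper gives a simpler proof of these theorems. In Section 3 we label each simplex of the canonical triangulation of $P$ by a positroid, and show that the simplices with label at most $q$ form a cone in two ways. The cone structure is then used twice.

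1. In Section 4, the link of one cone point in the proposed boundary is a Bruhat sphere. This forces the complex to be a ball with that boundary.
2. In Section 5, a convexity inequality places the limit of $\Pi_q$ inside $X(\mathcal F_q)$. No component can be missing, because each facet is a pyramid whose base occurs in the limit of a smaller positroid variety.

Theorems B and C are deduced in Section 6.

### 1.1. Relationship to Previous Work

The four theorems, and the idea of labeling faces by Demazure products, are due to [CEH]. The proof there builds a bijection between fence tableaux and $k$-Bruhat chains, in order to import the shelling and the Stanley–Reisner degeneration of Knutson, Lam and Speyer [KLS2]. It locates the boundary through local moves on diagrams. For Theorem D it uses Frobenius splitting and the Gröbner basis theorem of Almousa, Gao and Huang [AGH], with an appendix to find the initial forms of that basis.

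None of these steps or results is used here. From positroid theory we need only the rank conditions and the closure order [KLS1]. As in [CEH], the last sentence of Theorem A also needs the regularity theorem of Galashin, Karp and Lam [GKL].

Two devices are borrowed, and we prove what we need about each. The network in Proposition 3.1 is Tiskin's "seaweed" method for string comparison, in the form given in [KT]. Its connection with Demazure products is discussed in [Pf], and it is close to the relation between pipe dreams and antidiagonals in [KM]. The sequences in Lemma 3.3 and the polynomials in Lemma 5.1 come from [AGH]. Cone points also play a role in [KLS2] and in the character formula of [CEH]. Williams [W] first proved that the intervals of $Q$ are spheres.

## 2. Preliminaries

Fix $0<k<n$. Throughout, $0\le a\le b\le n$ and $(a,b]=\{a+1,\dots,b\}$. For $k$-subsets $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$ of $[n]$, put $h_I(c)=|I\cap[c]|$. Write $I\le J$ if $i_r\le j_r$ for all $r$, or equivalently if $h_I\ge h_J$. Let $w_I\in S_n$ be the Grassmannian permutation listing $I$ and then $I^c$, each in increasing order.

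### 2.1. Positroid Varieties and Their Rank Functions

Let $Q$ be the set of pairs $q=(u,w)$ with $u\le w$ in Bruhat order and $w$ of the form $w_J$. Put $\dim q=\ell(w)-\ell(u)$. The positroid variety $\Pi_q$ is the image in $\mathrm{Gr}(k,n)$ of the Richardson variety of $[u,w]$. (General $k$-Bruhat intervals are allowed in [CEH], but each is equivalent to one such pair.) Order $Q$ by inclusion of the $\Pi_q$, and define

$$
\begin{aligned}
\mathrm{rk}_q(a,b)&=b-a-\#\{l>k:\ a<w(l),\ u(l)\le b\},\\
\mathrm{rk}^\perp_q(a,b)&=b-a-\#\{l\le k:\ a<u(l),\ w(l)\le b\}.
\end{aligned}
$$

For a subspace $V\subseteq\mathbb C^n$, let $\mathrm{rk}_V(A)$ be the rank of the columns $A$ of a matrix with row span $V$.

**Theorem 2.1** ([KLS1, §3 and Theorem 5.9]).

1. *The $\Pi_q$ are distinct irreducible $T$-stable varieties, and $\dim\Pi_q=\dim q$.*
2. *We have $V\in\Pi_q$ if and only if $\mathrm{rk}_V(a,b]\le\mathrm{rk}_q(a,b)$ and $\mathrm{rk}_{V^\perp}(a,b]\le\mathrm{rk}^\perp_q(a,b)$ for all $a,b$. All these are equalities for general $V\in\Pi_q$.*
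3. *The poset $Q$ is anti-isomorphic to a lower order ideal in the Bruhat order of the affine symmetric group, with codimension corresponding to length.*

Here is the translation from the notation of [KLS1]. There $q$ is encoded by the affine permutation with $f(w(l))=u(l)+n$ for $l\le k$ and $f(w(l))=u(l)$ for $l>k$. A cyclic interval $(x,y]$ has rank $y-x-\#\{i>x:f(i)\le y\}$. For $(a,b]$ this is $\mathrm{rk}_q(a,b)$. For the complementary interval $(b,a+n]$ it is $\#\{l\le k:u(l)\le a\text{ or }w(l)>b\}$. The identity $\mathrm{rk}_{V^\perp}(A)=|A|-k+\mathrm{rk}_V(A^c)$ converts the latter into $\mathrm{rk}_q^\perp(a,b)$.

By (2), $q'\le q$ exactly when $\mathrm{rk}_{q'}\le\mathrm{rk}_q$ and $\mathrm{rk}^\perp_{q'}\le\mathrm{rk}^\perp_q$.

### 2.2. The Polytope and Its Fence Complexes

Divide the rectangle $[0,n-k]\times[0,k]$ into unit cells. The polytope $P$ consists of the fillings by numbers in $[0,1]$ that weakly increase rightward and downward. The *path* of $I$ starts at the origin, and its $c$-th step goes north if $c\in I$ and east otherwise. The cells northwest of the path form a Young diagram $Y(I)$ of size $\ell(w_I)$. The vertex $v_I$ of $P$ is $0$ on $Y(I)$ and $1$ elsewhere.

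The simplices $|C|=\mathrm{conv}\{v_I:I\in C\}$, for chains $C$ of $k$-subsets, form the canonical unimodular triangulation of $P$ [Sta]. In particular, each lattice point of $mP$ is uniquely $v_{H_1}+\dots+v_{H_m}$ with $H_1\le\dots\le H_m$.

A *diagram* $D$ on $I\le J$ is a set of *fences*, each a segment joining the centers of two adjacent cells of $Y(J)/Y(I)$. It determines the face $F_D$ of $P$ whose points are $0$ on $Y(I)$, are $1$ outside $Y(J)$, and agree at the two ends of each fence.

Give a vertical fence crossing the line $y=i$ the letter $s_i$, and a horizontal fence crossing $x=j$ the letter $s_{k+j}$. To form $\mathrm{word}_D$, first read the vertical fences, taking columns from left to right and going up each column. Then read the horizontal fences, taking rows from top to bottom and going leftward in each row.

Call $D$ a *fence diagram* if, in each $2\times2$ block, the northeast cell is joined to both its neighbors exactly when the southwest cell is.

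**Definition 2.2** ([CEH]). Write $q=(w_Iz,w_J)$ with $z\in S_k\times S_{n-k}$. Then $\mathcal F_q$ is the union of the faces $F_D$, over all fence diagrams $D$ on $I\le J$ such that $\mathrm{word}_D$ is a reduced word for $z$.

The *Demazure product* $\delta$ of a word is computed from left to right by the rule $\pi\star s_i=\max(\pi,\pi s_i)$. In one-line notation, this puts entries $i$ and $i+1$ of $\pi$ in decreasing order. Reversing a word inverts its Demazure product.

### 2.3. Piecewise Linear Topology

We use the following standard facts. For the first four see [RS, Chapters 1–3]. For the last see [BW] and [BB, Theorem 2.7.7]. The complex $\{\varnothing\}$ counts as a $(-1)$-sphere.

* **(T1)** A PL homeomorphism between the boundaries of two PL balls extends to the balls.
* **(T2)** Vertices matched by a PL homeomorphism have PL homeomorphic links. In a PL ball, interior simplices have spheres as links, and boundary simplices have balls as links.
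* **(T3)** The join of a PL ball $A$ with a PL ball or sphere $B$ is a PL ball. Its boundary is $(\partial A*B)\cup(A*\partial B)$, where the second term is omitted if $B$ is a sphere.
* **(T4)** Deleting a vertex from a PL sphere leaves a PL ball of the same dimension, bounded by the link of that vertex (Newman's theorem).
* **(T5)** The order complex of an open Bruhat interval $(x,y)$ in a Coxeter group is a PL sphere of dimension $\ell(y)-\ell(x)-2$.

### 2.4. The Toric Degeneration of the Grassmannian

Give the variable $p_I$ of the polynomial ring $S=\mathbb C[p_I]$ the weight $\omega(I)=\sum_r i_rN^{k-r}$, with $N$ large. Let $\mathrm{in}(g)$ be the sum of the terms of $g$ of least weight.

Given a projective variety $X$ with ideal $\mathcal I(X)\subset S$, rescale each $p_I$ by $t^{-\omega(I)}$ and take the closure of the resulting family over $t\in\mathbb C^*$. This is a flat family over $\mathbb C$. Its special fiber is defined by $\mathrm{in}\,\mathcal I(X)$, which has the same Hilbert function as $\mathcal I(X)$ [E, §15.8].

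Let $R$ be the semigroup ring with basis $x^{(v,m)}$, where $m\ge0$ and $v$ is a lattice point of $mP$. By [Stu, Chapter 11] and [GL], the map $p_I\mapsto x^{(v_I,1)}$ identifies $S/\mathrm{in}\,\mathcal I(\mathrm{Gr}(k,n))$ with $R$. This is the degeneration in Theorem D.

For a face $F$ of $P$, the $x^{(v,m)}$ with $v\notin mF$ span the prime ideal of a toric variety $X(F)$ of dimension $\dim F$. For a union of faces $\mathcal F$, the ideal of the reduced union $X(\mathcal F)$ is therefore spanned by the $x^{(v,m)}$ with $v\notin m\mathcal F$.

## 3. Rank Functions of Fence Diagrams

### 3.1. The Positroid of a Diagram

Identify $(r,c)\in[k]\times[n]$ with the north step from $(c-r,r-1)$ to $(c-r,r)$. This step lies on the path of $H$ exactly when $c$ is the $r$-th element of $H$.

For a diagram $D$ on $I\le J$, call $(r,c)$ *open* if $i_r\le c\le j_r$ and no fence crosses it. In particular, $(r,i_r)$ and $(r,j_r)$ are open. A sequence of pairs is *increasing* if both coordinates strictly increase. Let $\rho_D(a,b)$ be the greatest length of an increasing sequence of open pairs with second coordinates in $(a,b]$.

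Reflection in the line $y=x$ turns $D$ into a diagram $D^c$ on $J^c\le I^c$.

**Proposition 3.1.** *Let $D$ be any diagram on $I\le J$. Put $u=w_I\,\delta(\mathrm{word}_D)$ and $w=w_J$. Then $q(D):=(u,w)$ belongs to $Q$, and*
$$\rho_D=\mathrm{rk}_{q(D)},\qquad \rho_{D^c}=\mathrm{rk}^\perp_{q(D)}.$$

*Proof.* We pass numbers through a $k\times n$ array of nodes. Node $(r,c)$ receives $x=E(r,c-1)$ from the left and $y=U(r-1,c)$ from below. It sends $U(r,c)$ upward and $E(r,c)$ to the right, where
$$
\big(U(r,c),E(r,c)\big)=\begin{cases}(x,y)&\text{if $(r,c)$ is open,}\\ (\max(x,y),\min(x,y))&\text{otherwise.}\end{cases}
$$
The inputs are $U(0,c)=c$ and $E(r,0)=0$. Every output in column $c$ is at most $c$.

*Step 1: the array computes $\rho_D$.* Fix $a$. For $c\ge a$, let $A(r,c)$ be the greatest length of an increasing sequence of open pairs in $[r]\times(a,c]$. We claim that, whenever the left sides are defined,
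$$
A(r,c)-A(r,c-1)=\mathbf 1_{U(r,c)\le a},\qquad A(r,c)-A(r-1,c)=\mathbf 1_{E(r,c)>a}.
$$
The first identity holds for $r=0$, and the second for $c=a$. At a node with $c>a$, put $\alpha=\mathbf 1_{x>a}$ and $\beta=\mathbf 1_{y\le a}$. By induction, $A(r,c-1)$ and $A(r-1,c)$ exceed $A(r-1,c-1)$ by $\alpha$ and $\beta$ respectively. Also, $A(r,c)$ exceeds it by $1$ if the node is open, and by $\max(\alpha,\beta)$ otherwise. The two differences are thus $(1-\alpha,1-\beta)$ in the first case and $(\beta(1-\alpha),\alpha(1-\beta))$ in the second, as claimed. Summing along the top row gives
$$
\rho_D(a,b)=b-a-\#\{c\le b:\ U(k,c)>a\}.\tag{1}
$$

*Step 2: the array computes the Demazure product.* Let $\Lambda_r$ be the list of nonzero numbers among $U(r,1),\dots,U(r,n)$. Suppose inductively that $U(r-1,c)$ vanishes exactly at $c=i_1,\dots,i_{r-1}$, and equals $c$ for $c>j_{r-1}$, where $j_0=0$. Then row $r$ acts as follows.

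* The input $0$ travels right and goes up at $c=i_r$. Earlier columns are unchanged.
* A node with $i_r<c<j_r$ receives entries $c-r$ and $c-r+1$ of the current list. It puts them in decreasing order if a fence crosses $(r,c)$, and otherwise keeps their order.
* The number $j_r$ turns right at $c=j_r$ and leaves the array. Later columns are unchanged.

This continues the induction. The deleted entry $j_r$ begins the final segment $j_r,j_r+1,\dots,n$ of the list. Deleting it therefore does not change the permutation recording the relative order of the list, apart from dropping a final fixed point.

Consequently $\Lambda_k$ occupies the columns $I^c$ and lists the elements of $J^c$. Its relative order is the Demazure product of the letters $s_{c-r}$ of the horizontal fences, with rows read from bottom to top and from left to right.

Write $\delta(\mathrm{word}_D)=(\sigma,\tau)\in S_k\times S_{n-k}$. The reading order just obtained is the reverse of the one defining $\tau$, so $\Lambda_k$ has relative order $\tau^{-1}$. This says that $U(k,u(l))=w(l)$ for $l>k$. Hence $w(l)\le u(l)$ for $l>k$, and (1) is the formula defining $\mathrm{rk}_{q(D)}$.

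For $D^c$, the same reading order is exactly the one defining $\sigma$. The top output of its array in column $w(l)$ is therefore $u(l)$, for $l\le k$. Hence $u(l)\le w(l)$ for $l\le k$, and (1) for $D^c$ is the formula defining $\mathrm{rk}^\perp_{q(D)}$.

The two sets of inequalities give $u([l])\le w([l])$ for every $l$, by taking complements when $l>k$. Thus $u\le w$. ∎

### 3.2. Labels of Simplices

A nonempty chain $C$ gives a diagram $D(C)$ on $\min C\le\max C$: join two adjacent cells whenever no path of $C$ separates them. Its open pairs are exactly the north steps of the paths of $C$. Moreover $D(C)^c=D(C^c)$, where $C^c$ is the chain of complements.

Write $\rho_C=\rho_{D(C)}$ and $\rho_\varnothing=0$. Call $q(C)=q(D(C))$ the *label* of $C$.

**Lemma 3.2.** *If $|C|\subseteq F_D$, then $q(C)\le q(D)$. If $\varnothing\ne C'\subseteq C$, then $q(C')\le q(C)$, and the inequality is strict if $C'$ omits $\min C$ or $\max C$.*

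*Proof.* If $v_H\in F_D$, the path of $H$ stays between the two bounding paths of $D$ and crosses no fence. So $\rho_C\le\rho_D$ and $\rho_{C^c}\le\rho_{D^c}$, and Proposition 3.1 gives $q(C)\le q(D)$. The second claim follows because $|C'|\subseteq F_{D(C)}$, and because the label $(u,w)$ of a chain determines its endpoints $u([k])$ and $w([k])$. ∎

**Lemma 3.3.** *Let $H_1\le\dots\le H_m$ have underlying chain $C$, and let $t=\rho_C(a,b)$. There is an increasing sequence $(r_1,c_1),\dots,(r_t,c_t)$ with all $c_s\in(a,b]$, and there are indices $\nu_1\ge\dots\ge\nu_t$, such that $c_s$ is the $r_s$-th element of $H_{\nu_s}$.*

*Proof.* Start with any longest sequence and any indices $\nu_s$ for which $c_s$ is the $r_s$-th element of $H_{\nu_s}$. Proceed through $s=2,\dots,t$. If $\nu_s>\nu_{s-1}$, replace $\nu_s$ by $\nu_{s-1}$ and replace $c_s$ by the $r_s$-th element of $H_{\nu_{s-1}}$. The new value is at most the old one. It exceeds $c_{s-1}$ because $r_s>r_{s-1}$. ∎

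Let $K_q$ consist of the chains with label at most $q$, and let $B_q$ consist of those with label less than $q$. Include the empty chain in both. By Lemma 3.2, these are subcomplexes of the triangulation of $P$.

**Lemma 3.4** (Cone points). *Let $q=(u,w)$, $I=u([k])$ and $J=w([k])$. Every vertex $H$ of $K_q$ satisfies $I\le H\le J$. If $C\in K_q$, then $C\cup\{I\}$ and $C\cup\{J\}$ belong to $K_q$.*

*Proof.* The definition of $\mathrm{rk}_q$ gives
$$\mathrm{rk}_q(0,c)=|I\cap(0,c]|,\qquad \mathrm{rk}_q(c,n)=|J\cap(c,n]|.$$
Since $\rho_{\{H\}}(a,b)=|H\cap(a,b]|$, the first claim follows.

Apply Lemma 3.3 to the chain $C\cup\{I\}$. The terms taken from $I$ come last, so for some $c$ with $a\le c\le b$,
$$
\begin{aligned}
\rho_{C\cup\{I\}}(a,b)&\le\rho_C(a,c)+|I\cap(c,b]|\\
&\le\mathrm{rk}_q(a,c)+\mathrm{rk}_q(0,b)-\mathrm{rk}_q(0,c)\le\mathrm{rk}_q(a,b).
\end{aligned}
$$
The last step is submodularity of $\mathrm{rk}_V$, for general $V\in\Pi_q$, on the sets $(0,c]$ and $(a,b]$. For $C\cup\{J\}$, the terms taken from $J$ come first. Submodularity on $(a,b]$ and $(c,n]$ then gives
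$$
\rho_{C\cup\{J\}}(a,b)\le\mathrm{rk}_q(a,n)-\mathrm{rk}_q(c,n)+\mathrm{rk}_q(c,b)\le\mathrm{rk}_q(a,b).
$$
The same argument applies to $C^c$ and $\mathrm{rk}^\perp_q$, with $J^c$ and $I^c$ in the roles of $I$ and $J$. By Proposition 3.1, both enlarged chains have label at most $q$. ∎

## 4. Topology of Fence Complexes

We first show that $K_q$ is a ball, and then use its purity to identify it with $\mathcal F_q$. Keep the notation $I,J$ of Lemma 3.4, and put $d=\dim q$.

**Proposition 4.1.** *The complex $K_q$ is a PL $d$-ball with boundary $B_q$.*

*Proof.* We induct on $d$. If $d=0$, then $I=J$, and $K_q$ is a point by Lemma 3.4. Suppose $d>0$. Then $I\neq J$, since $I=J$ would give $u\ge w_I=w$.

Write $\Delta$ for the order complex. There is a PL homeomorphism $\Delta(Q_{<q})\to B_q$ carrying $\Delta(Q_{\le p})$ onto $K_p$ for each $p<q$. To build it, take the elements $p$ in order of dimension. By induction, $\Delta(Q_{<p})$ has already been mapped onto the boundary $B_p$ of the ball $K_p$. By (T1), this map extends over the cone $\Delta(Q_{\le p})$. The extensions fit together because the interior of $K_p$ consists of the open simplices labeled $p$, so these interiors are disjoint.

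Under this homeomorphism, the vertex $I$ corresponds to the minimal element $p_0=(w_I,w_I)$ of $Q$. The link of $p_0$ in $\Delta(Q_{<q})$ is the order complex of the open interval $(p_0,q)$. By Theorem 2.1(3), (T5) and (T2), the link $\Sigma$ of $I$ in $B_q$ is a PL $(d-2)$-sphere.

Let $e$ be the edge with vertices $I,J$. Let $L$ consist of the chains of $K_q$ containing neither vertex, and put $L'=\{C\in L:C\cup\{I,J\}\in B_q\}$. Lemma 3.4 gives the first equality below. The other two hold because a chain labeled $q$ must contain both $I$ and $J$:
$$
K_q=e*L,\qquad B_q=(\partial e*L)\cup(e*L'),\qquad \Sigma=L\cup(J*L').
$$
If $J$ is not a vertex of $\Sigma$, the terms involving $L'$ are absent, and $L=\Sigma$ is a PL $(d-2)$-sphere. If $J$ is a vertex of $\Sigma$, then by (T4), $L$ is a PL $(d-2)$-ball with boundary $L'$. In both cases (T3) completes the proof. ∎

**Proposition 4.2.** *The underlying space of $K_q$ is $\mathcal F_q$.*

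*Proof.* Each diagram $D$ in Definition 2.2 has $q(D)=q$. The face $F_D$ is a union of simplices, all of which lie in $K_q$ by Lemma 3.2.

Conversely, let $C$ be a maximal simplex of $K_q$. By Proposition 4.1, it has the form $H_0<\dots<H_d$ and has label $q$. Write $u=w_Iz$. Since $|C|\subseteq F_{D(C)}$, it suffices to show that $D(C)$ occurs in Definition 2.2.

The fences of $D(C)$ join the equal adjacent entries, within $Y(J)/Y(I)$, of the barycenter of $|C|$. If the northwest and southeast entries of a $2\times2$ block agree, then all four agree. So $D(C)$ is a fence diagram.

The chain $\{H_{s-1},H_s\}$ arises from $C$ by $d-1$ deletions of an endpoint. By Lemma 3.2, its label $(u',w')$ has dimension at most $1$. Thus $u'$ and $w'$ differ by a transposition, and $H_{s-1}$ and $H_s$ differ by one exchange.

It follows that $Y(H_s)/Y(H_{s-1})$ has $h_{H_{s-1}}(c)-h_{H_s}(c)\le1$ cells centered on each diagonal $x+y=c$. Adjacent cells lie on consecutive diagonals, so this shape has fewer adjacent pairs than cells. Every fence of $D(C)$ lies within one of these $d$ shapes. The number of fences is therefore at most
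$$|Y(J)|-|Y(I)|-d=\ell(z).$$
A word with Demazure product $z$ and at most $\ell(z)$ letters is a reduced word for $z$. ∎

*Proof of Theorem A.* By Propositions 4.1 and 4.2, $\mathcal F_q$ is a ball with the stated dimension and boundary. Its interior is the union of the open simplices labeled $q$. These interiors partition $P$, and $\mathcal F_{q'}\subseteq\mathcal F_q$ exactly when $q'\le q$. So they form a regular CW complex with face poset $Q$. By [GKL], the positroid cells of $\mathrm{Gr}(k,n)_{\ge0}$ do too. A regular CW complex is determined up to isomorphism by its face poset [BB, Appendix A2]. ∎

**Example 4.3.** Take $k=2$ and $q=(2143,3412)$. Then $e$ joins $12$ to $34$, and $L$ is the $0$-sphere with vertices $13$ and $24$. So $\mathcal F_q=e*L$ consists of two triangles glued along $e$.

## 5. Toric Degenerations of Positroid Varieties

Since $i_r=\#\{0\le c<n:h_I(c)<r\}$, we can rewrite the weight as
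$$
\omega(I)=\sum_{c=0}^{n-1}\varphi(h_I(c)),\qquad\text{where }\varphi(h)=\sum_{r=h+1}^kN^{k-r}.\tag{2}
$$
The differences $\varphi(h)-\varphi(h-1)=-N^{k-h}$ strictly increase, so $\varphi$ is strictly convex. The next proof uses only this convexity. Convexity survives complementation, which lets one argument handle both $V$ and $V^\perp$.

**Lemma 5.1.** *Suppose the chain $C$ underlying $H_1\le\dots\le H_m$ is not in $K_q$. Then $p_{H_1}\cdots p_{H_m}\in\mathrm{in}\,\mathcal I(\Pi_q)$.*

*Proof.* By Proposition 3.1, there are $a,b$ with $\rho_C(a,b)>\mathrm{rk}_q(a,b)$ or $\rho_{C^c}(a,b)>\mathrm{rk}^\perp_q(a,b)$. Assume the former first.

Lemma 3.3 gives a set $M\subseteq(a,b]$ with $|M|>\mathrm{rk}_q(a,b)$, partitioned into possibly empty subsets $M_\nu\subseteq H_\nu$. When $\mu<\nu$, every element of $M_\mu$ exceeds every element of $M_\nu$.

Regard $p_{H_\nu}$ as a determinant of columns of a matrix for $V$, and mark the slots occupied by $M_\nu$. For a permutation $\pi$ of $M$, let $g_\pi$ be the product of these $m$ determinants after each marked column $c$ is replaced by column $\pi(c)$. Then $g_\pi$ is either zero or $\pm p_{H'_1}\cdots p_{H'_m}$, where $H'_\nu=(H_\nu\setminus M_\nu)\sqcup\pi(M_\nu)$. Put
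$$g=\sum_\pi\mathrm{sgn}(\pi)\,g_\pi\in S.$$
With the unmarked slots held fixed, $g$ is alternating and multilinear in the marked vectors. These vectors are dependent when $V\in\Pi_q$, so $g\in\mathcal I(\Pi_q)$.

Each $\pi$ that preserves all the $M_\nu$ contributes $+p_{H_1}\cdots p_{H_m}$. We show that every other nonzero term has greater weight.

Fix $c$, and put $h_\nu=h_{H_\nu}(c)$ and $h'_\nu=h_{H'_\nu}(c)$. These two vectors have the same sum. If $h'_\nu<h_\nu$, then $M_\nu$ has an element at most $c$. If $h'_\mu>h_\mu$, then $M_\mu$ has an element greater than $c$. For any such pair of indices we get $\mu<\nu$, and hence $h_\mu\ge h_\nu$.

So $h'$ arises from $h$ by repeatedly moving one unit from an entry to another entry at least as large. Each move strictly increases $\sum_\nu\varphi(h_\nu)$. If $\pi$ does not preserve all the $M_\nu$, then $h'\ne h$ for some $c$, and by (2) the weight strictly increases. Thus $\mathrm{in}(g)$ is a positive multiple of $p_{H_1}\cdots p_{H_m}$.

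In the second case, apply this argument to $H_m^c\le\dots\le H_1^c$ and $V^\perp$. The Plücker coordinates satisfy $p_{H^c}(V^\perp)=\pm p_H(V)$, with a sign depending only on $H$. Each summand of $\omega(H)=\sum_c\varphi(c-h_{H^c}(c))$ is strictly convex in $h_{H^c}(c)$, so the comparison of weights is unchanged. ∎

*Proof of Theorem D.* The family is flat by Section 2.4. It is $T$-equivariant because $\Pi_q$ is $T$-stable and $T$ commutes with rescaling the Plücker coordinates.

Let $\mathfrak b_q\subset R$ be the image of $\mathrm{in}\,\mathcal I(\Pi_q)$, and let $Z_q$ be the special fiber, which it defines. Let $\mathfrak a_q\subset R$ be the ideal of $X(\mathcal F_q)$. By Proposition 4.2, a lattice point $v_{H_1}+\dots+v_{H_m}$ with $H_1\le\dots\le H_m$ lies in $m\mathcal F_q$ exactly when its underlying chain lies in $K_q$. Lemma 5.1 therefore gives
$$\mathfrak a_q\subseteq\mathfrak b_q,\qquad\text{and so}\qquad Z_q\subseteq X(\mathcal F_q).$$

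We prove the reverse inclusion of sets by induction on $d=\dim q$. For $d=0$, both sets are a single point. Let $d>0$. The total space of the family is irreducible of dimension $d+1$, and $Z_q$ is cut out by $t=0$. By Krull's principal ideal theorem, every irreducible component of $Z_q$ has dimension $d$. Each component is thus $X(F')$ for some $d$-dimensional face $F'\subseteq\mathcal F_q$.

By Theorem A, $\mathcal F_q$ is the union of its $d$-dimensional faces. Let $F$ be one of them, and choose a $d$-simplex $|C|\subseteq F$. This simplex has label $q$, so $C$ contains $I=u([k])$. In particular, every $d$-dimensional face in $\mathcal F_q$ contains $v_I$.

The chain $C\setminus\{I\}$ has a label $q'<q$. Let $G$ be the smallest face of $P$ containing its simplex. Then $G\subseteq\mathcal F_{q'}$, so induction and $\Pi_{q'}\subset\Pi_q$ give
$$X(G)\subseteq Z_{q'}\subseteq Z_q.$$
Choose a component $X(F')$ of $Z_q$ containing $X(G)$. The face $F'$ contains both $G$ and $v_I$, so it contains $|C|$. Two $d$-dimensional faces that share a $d$-simplex coincide. Hence $F'=F$ and $X(F)\subseteq Z_q$.

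Every element of $\mathfrak b_q$ now vanishes on the reduced scheme $X(\mathcal F_q)$, so $\mathfrak b_q\subseteq\mathfrak a_q$. The two ideals are equal. ∎

## 6. Ehrhart Theory of Fence Complexes

*Proof of Theorem B.* The coordinate ring of $\Pi_q$ has the same Hilbert function as $R/\mathfrak b_q=R/\mathfrak a_q$. In degree $m$, this ring has a basis indexed by the lattice points of $m\mathcal F_q$. ∎

*Proof of Theorem C.* What remains is Macdonald's reciprocity law for a ball [M], and we include the usual argument. Put $d=\dim q$. For nonempty $C\in K_q$, let $E_C(m)$ and $E^\circ_C(m)$ be the polynomials counting lattice points in $m|C|$ and in its relative interior. They are $\binom{m+\dim C}{\dim C}$ and $\binom{m-1}{\dim C}$, so $E_C^\circ(-m)=(-1)^{\dim C}E_C(m)$. By Theorem B, $\mathrm{Hilb}_q=\sum_C E^\circ_C$. Therefore
$$
\mathrm{Hilb}_q(-m)=\sum_C(-1)^{\dim C}E_C(m)=\sum_{C'}E^\circ_{C'}(m)\sum_{C\supseteq C'}(-1)^{\dim C},
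$$
where all sums run over nonempty simplices of $K_q$. The inner sum is $(-1)^{\dim C'+1}$ times the reduced Euler characteristic of the link of $C'$. By Proposition 4.1 and (T2), it equals $(-1)^d$ for interior $C'$ and $0$ for boundary $C'$. ∎

## 7. Further Directions

It is asked in [CEH] whether these theorems extend to other flag varieties. The proof of Proposition 4.1 needs only a monotone labeling of simplices by a poset with Bruhat intervals, together with two cone points for each label of positive dimension that lie in every simplex carrying that label. This suggests a concrete approach.

**Question 7.1.** Does the Gelfand–Tsetlin polytope of every partial flag variety have a triangulation with such a labeling by projected Richardson varieties?
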